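\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{An elementary proof of the packing theorem for
fixed-cardinality arithmetic progressions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_d=\{d,2d,\ldots,nd\}$, and let $M_k(n)$ be the length of a shortest
integer interval containing pairwise disjoint translates of $B_1,\ldots,B_k$.
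Mao, Wang, Wei and Yang used random partitions and a rainbow matching theorem
to show that $M_k(n)=(1+o(1))nk$ for fixed $n$, as Alon, D\k{e}bski, Grytczuk
and Przyby\l{}o had conjectured.  We give a short deterministic proof that
needs only the Chinese remainder theorem and greedy choices.  The same
construction yields $M_k(n)=nk+O_n(k^{1-1/(2n+4)}\log k)$.
\end{abstract}

\section{Introduction}

Throughout, $[m]$ stands for $\{1,\ldots,m\}$.  For real numbers $a$ and $b$,
the symbols $(a,b]$ and $[a,b]$ denote the sets of \emph{integers} in the
corresponding real intervals.  We fix a positive integer $n$ and write
$B_d=\{d,2d,\ldots,nd\}$, so that the translates of $B_d$ are the sets
$\{x+jd:0\le j<n\}$ with $x\in\Z$.

\begin{definition}
A packing of a family of finite sets of integers into a set $S\subseteq\Z$ is
a choice of pairwise disjoint translates, one for each member of the family,
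all contained in $S$.  We let $M_k(n)$ be the smallest $m$ such that
$B_1,\ldots,B_k$ have a packing into $[m]$.
\end{definition}

This parameter was introduced by Alon, D\k{e}bski, Grytczuk and Przyby\l{}o
\cite{ADGP}.  Counting the occupied points shows that
\begin{equation}\label{eq:lower}
        M_k(n)\ge nk .
\end{equation}
Using nearly perfect matchings in hypergraphs, they obtained $M_k(n)\le3nk$
for $k$ large in terms of $n$, and they conjectured that \eqref{eq:lower} is
asymptotically sharp for each fixed $n$.  The range $k\le n$ behaves quite
differently; it is studied in \cite{ADGP} and by Hou, Liu and Zhao \cite{HLZ}.

Mao, Wang, Wei and Yang \cite{MWWY} proved the conjecture, and theirs is the
only earlier proof known to us.  They build a fractional packing from the
cycles of random permutations, control it by the LYM inequality, and sample a
hypergraph from it with the help of Chernoff bounds.  The packing itself is
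then supplied by a full rainbow matching theorem of Delcourt and Postle
\cite{DP}, which rests on the semi-random method.  Our purpose is to prove
their theorem directly, without probability, fractional packings or any
matching theorem.

\begin{theorem}[Mao, Wang, Wei and Yang \cite{MWWY}]\label{thm:main}
Let $n$ be a positive integer and let $\eps\in(0,1)$.  If $k$ is large enough
in terms of $n$ and $\eps$, then $M_k(n)\le n\lceil(1+\eps)k\rceil$.  Hence
$M_k(n)=(1+o(1))nk$ when $n$ is fixed and $k\to\infty$.
\end{theorem}

More is known in the two smallest cases: plainly $M_k(1)=k$, and
$M_k(2)\in\{2k,2k+1\}$ by the constructions of Skolem \cite{Skolem} and
O'Keefe \cite{OKeefe}.  For general $n$, the authors of \cite{MWWY} ask for an
explicit error term.  A second choice of parameters in our construction
provides one.

\begin{theorem}\label{thm:error}
For each fixed $n$, we have $M_k(n)=nk+O_n\bigl(k^{1-1/(2n+4)}\log k\bigr)$
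as $k\to\infty$.
\end{theorem}

The argument has three steps.  In Section~\ref{sec:tools} we cut a long
interval into cells and give the cells pairwise coprime moduli, all close to a
number $\Lambda$.  Taking the same residue in every cell produces a
\emph{lane}, and there are about $\Lambda$ disjoint lanes.  In
Section~\ref{sec:lane} the Chinese remainder theorem packs about $a/\Lambda$
progressions, with consecutive differences just above $a$, into a stretch of
length $na$ of a single lane.  In Section~\ref{sec:proof} we split the
differences into such groups and, starting with the largest, put each group
into the least filled lane.

Several ideas are borrowed.  The proof in \cite{MWWY} reduces the problem to
one about intervals by tiling an interval of length $nd$ with $d$ translates
of $B_d$; Proposition~\ref{prop:lane} is an analogue of that tiling in which
no difference is repeated.  Residue classes and the Chinese remainder theorem
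are used to keep progressions apart in \cite{ADGP,HLZ}.  There the moduli
divide the differences, whereas here they are attached to positions.  The rule
for choosing lanes is Graham's longest-processing-time rule \cite{Graham}, and
the coprime moduli come from a familiar device of G\"odel \cite{Godel}.

From now on $n\ge2$.  We write $\log$ for the natural logarithm, and the
constant implied by $O_n(\cdot)$ depends on $n$ alone.

\section{Auxiliary tools and lanes}\label{sec:tools}

The smallest differences will be handled by a crude linear bound.  Its proof
is the counting argument of \cite[Lemma~3]{ADGP}.

\begin{lemma}\label{lem:crude}
For every positive integer $h$, we have $M_h(n)\le n^2h$.
\end{lemma}

\begin{proof}
Place $B_h,B_{h-1},\ldots,B_1$ in this order.  When $B_d$ is reached, $n(h-d)$
points are occupied, and each of them excludes $n$ values of the first term.
So some first term in $[n^2(h-d)+1]$ is available, and the last term is then
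at most $n^2(h-d)+1+(n-1)d\le n^2h$.
\end{proof}

Call integers $1<q_1<\cdots<q_N$ \emph{admissible} if they are pairwise
coprime and have no prime factor smaller than $n$.  In particular, $q_1\ge n$.
Given such integers, put
\[
        \Lambda=q_N+n,\qquad P=q_N^{\,n}.
\]
For a real number $u>0$, divide $(0,Nu]$ into the \emph{cells}
$C_c=((c-1)u,cu]$, where $c\in[N]$, and call $q_c$ the \emph{modulus} of
$C_c$.  For $r\in[q_1]$, define the \emph{lane}
\[
        L_r=\bigcup_{c=1}^N\{y\in C_c:\ y\equiv r \pmod{q_c}\}.
\]
The $q_1$ lanes are pairwise disjoint, since $1,\ldots,q_1$ are distinct
modulo every $q_c$.

\section{From lanes to arithmetic progressions}\label{sec:lane}

When the moduli are all close to $\Lambda$, a stretch of length $na$ of a lane
has about $na/\Lambda$ points, so it has room for at most about $a/\Lambda$
progressions.  We show that this many can be fitted in.

\begin{proposition}\label{prop:lane}
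Let $q_1,\ldots,q_N$ be admissible, let $u\ge3nNP\Lambda$, and let
$r\in[q_1]$.  If $s\ge0$ and $a\ge u$ are real numbers with $s+na\le Nu$, then
the sets $B_d$ with $d\in(a,a+a/\Lambda]$ have a packing into
$L_r\cap(s,s+na]$.
\end{proposition}

\begin{proof}
In this proof $d,e\in(a,a+a/\Lambda]$ and $i,j\in\{0,\ldots,n-1\}$.

We first choose a provisional first term $X_d$ for each $d$, keeping all terms
out of the set
\[
        Z=\bigcup_{c=1}^N(cu-2P,cu]
\]
of points near the right ends of the cells.  Start with
$x=\lfloor s\rfloor+1$ and go through the differences $d$ in increasing order.
As long as $x+jd\in Z$ for some $j$, increase $x$ by $1$.  Then set $X_d=x$,
increase $x$ by $q_N$, and pass to the next $d$.  For each fixed $j$, the
number $x+jd$ strictly increases during this process, so it falls in $Z$ at
most $|Z|\le2NP$ times.  There are therefore at most $2nNP$ increases by $1$
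altogether, and
\begin{equation}\label{eq:provisional}
 s<X_d\le s+1+q_N(d-a)+2nNP,\qquad X_e-X_d\ge q_N(e-d)\quad(d<e).
\end{equation}
It follows that every integer $x$ with $X_d\le x<X_d+P$ satisfies
\begin{equation}\label{eq:window}
        x+jd\in(s+ja,\ s+(j+1)a]\qquad\text{for all }j,
\end{equation}
because
\[
 0<x+jd-(s+ja)\le(q_N+j)(d-a)+3nNP
 \le(\Lambda-1)\frac a\Lambda+\frac u\Lambda\le a .
\]

Next we move each progression into the lane.  Fix $d$.  The $n$ points
$X_d+jd$ lie in $(0,Nu]$ by \eqref{eq:window}, and they lie in different cells
because $d>u$.  Let $m_j$ be the modulus of the cell containing $X_d+jd$, and
put $Q=m_0\cdots m_{n-1}\le P$.  Since $X_d+jd\notin Z$, that cell contains
the whole interval
\[
        J_j=[X_d+jd,\ X_d+jd+2P].
\]
By the Chinese remainder theorem, there is an integer $x_d$ with
\[
        X_d\le x_d<X_d+Q,\qquad x_d+jd\equiv r\pmod{m_j}\quad\text{for all }j.
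\]
Each term $x_d+jd$ lies in $J_j$, and hence in $L_r$.  By \eqref{eq:window},
it also lies in $(s,s+na]$.

Finally, suppose that the progressions chosen for two differences $d<e$ meet,
and let $m_j$, $Q$ and $J_j$ still refer to $d$.  By \eqref{eq:window}, a
common point has the same index in both progressions, say $x_d+jd=x_e+je$.
Then $X_e\le x_e\le x_d<X_d+Q$, so \eqref{eq:provisional} gives
\begin{equation}\label{eq:close}
        q_N(e-d)<Q .
\end{equation}
As $n\le q_N$, we deduce that, for every $i$,
\[
        X_d+id<x_e+ie=x_d+id+(i-j)(e-d)<X_d+id+2Q .
\]
Thus $x_d+id$ and $x_e+ie$ both belong to $L_r\cap J_i$, and so $m_i$ divides
their difference $(i-j)(e-d)$.  For $i\ne j$ this forces $m_i\mid e-d$, since
$m_i$ has no prime factor smaller than $n$.  The $m_i$ are pairwise coprime,
so $Q/m_j$ divides $e-d$.  Hence $Q\le m_j(e-d)\le q_N(e-d)$, contradicting
\eqref{eq:close}.
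\end{proof}

\section{Greedy choice of lanes and the proofs of the theorems}\label{sec:proof}

We now distribute the differences among the lanes.

\begin{lemma}\label{lem:greedy}
Let $q_1,\ldots,q_N$ be admissible, with $\Lambda\le2q_1$.  Then, for every
$k\ge2N^2P\Lambda$,
\[
        M_k(n)\le\left(\frac{\Lambda}{q_1}+\frac{4n^2}{N}\right)nk .
\]
\end{lemma}

\begin{proof}
Form the lanes with $u=2nk/N$, so that $u\ge3nNP\Lambda$.  Put
$a_i=k(1+1/\Lambda)^{-i}$, and let $t\ge0$ be the first index with $a_t<2u$.
For $1\le i\le t$ we have $a_i\ge a_{i-1}/2\ge u$ and
$a_{i-1}=a_i+a_i/\Lambda$.  The latter identity telescopes to
\begin{equation}\label{eq:telescope}
        a_1+\cdots+a_i=\Lambda(k-a_i).
\end{equation}

Give each lane a \emph{height}, initially $0$; no point of a lane above its
height will be in use.  For $i=1,\ldots,t$ in turn, take a lane $L_r$ of least
height $s$.  Pack the sets $B_d$ with $d\in(a_i,a_{i-1}]$ into
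$L_r\cap(s,s+na_i]$ by Proposition~\ref{prop:lane}, and raise the height of
$L_r$ to $s+na_i$.  To see that the proposition applies, note that before this
step the $q_1$ heights add up to $n(a_1+\cdots+a_{i-1})$.  By
\eqref{eq:telescope} and $q_1\le\Lambda\le2q_1$,
\[
        s+na_i\le\frac{\Lambda}{q_1}\,n(k-a_i)+na_i
        \le\frac{\Lambda}{q_1}\,nk\le Nu .
\]

The same inequality shows that all $B_d$ with $a_t<d\le k$ have been packed
into $(0,\Lambda nk/q_1]$.  By Lemma~\ref{lem:crude}, the remaining sets fit
into an adjacent interval with at most $n^2a_t<2n^2u=4n^3k/N$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\lceil5n^2/\eps\rceil$, and put
\[
        q_c=1+(N^2+c)\,N!\qquad(c\in[N]).
\]
Every prime factor of $q_c$ exceeds $N\ge n$, whereas $q_c-q_{c'}=(c-c')N!$
has no prime factor exceeding $N$ when $c\ne c'$.  So these integers are
admissible.  Moreover, $\Lambda-q_1=(N-1)N!+n\le N\cdot N!\le q_1/N$.  The
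numbers $N$, $P$ and $\Lambda$ depend only on $n$ and $\eps$, and for
$k\ge2N^2P\Lambda$ Lemma~\ref{lem:greedy} gives
\[
        M_k(n)\le\left(1+\frac{1+4n^2}{N}\right)nk\le(1+\eps)nk
        \le n\lceil(1+\eps)k\rceil .
\]
As $\eps$ can be arbitrarily small, this and \eqref{eq:lower} yield
$M_k(n)=(1+o(1))nk$.
\end{proof}

For the error term we use primes as moduli.  Here, and only here, we need the
fact that $(x,2x]$ contains at least $x/(2\log x)$ primes for all large $x$,
which follows from the prime number theorem \cite[Theorem~6]{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $k$ be large, and put $x=\frac13k^{1/(n+2)}$ and
$N=\lfloor\sqrt x\rfloor$.  The primes in $(x,2x]$ include at least
$x/(3N\log x)$ disjoint groups of $N$ consecutive primes.  These groups span
disjoint intervals, so one of them, say $q_1<\cdots<q_N$, has
$q_N-q_1\le3N\log x$.  For large $k$ these primes are admissible, and
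\[
        \frac{\Lambda}{q_1}=1+O_n(x^{-1/2}\log x)\le2,\qquad
        2N^2P\Lambda\le2x\cdot(2x)^n\cdot3x\le(3x)^{n+2}=k .
\]
Lemma~\ref{lem:greedy} and \eqref{eq:lower} now give
$M_k(n)=nk+O_n(kx^{-1/2}\log x)$, which is the required estimate.
\end{proof}

We close with a comment on the space that is wasted.  The two terms in
Lemma~\ref{lem:greedy} record two losses: there are only $q_1$ lanes instead
of $\Lambda$, and the smallest differences are packed separately.  Neither
loss vanishes for any choice of moduli.  The construction therefore does not
decide when $M_k(n)=nk$, and we have no reason to think that the exponent in
Theorem~\ref{thm:error} is best possible.

\medskip
\noindent{\bf Data availability.} This article has no associated data.

\end{document}
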